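\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\lec}{\lesssim}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{A short proof of the quantitative transfer of regularity of the Navier--Stokes equations from $\RR^3$ to a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ be a strong solution of the incompressible Navier--Stokes equations in $\RR^3\times[0,T]$ that is bounded in $H^5$ and has compactly supported initial velocity. O\.za\'nski proved that the same initial velocity generates a strong solution $w$ on $[0,T]$ in the ball $B_R$, with the no-slip condition, once $R$ exceeds an explicit threshold, and that $\na(u-w)$ is of order $R^{-a}$ in $L^2$ for every $a<3/2$. We give a short proof, in which we cut off both factors in the Biot--Savart law and apply the contraction principle once. No spatial decay of the velocity or of the pressure is needed. The proof yields the better rate $R^{-5/2}$, uniformly in time, for the velocity in $H^2$ and for the pressure gradient in $L^2$.
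\end{abstract}

\section{Introduction}
We compare solutions of the incompressible Navier--Stokes equations
\begin{equation}\label{NSE}
\begin{split}
\p_t u-\Delta u+(u\cdot\na)u+\na\pi&=0,\\
\div u&=0
\end{split}
\end{equation}
in $\RR^3$ with solutions in a large ball $B_R$ that vanish on $\p B_R$ and have the same initial velocity $u_0$. The viscosity is normalized to $1$; a viscosity $\nu>0$ is reduced to this case by passing to $\nu^{-1}u(x,t/\nu)$.

Limits of expanding domains were studied by Heywood \cite{heywood} for weak solutions, by Kelliher \cite{kelliher} in the plane, and by Kelliher, Lopes Filho and Nussenzveig Lopes \cite{kln} together with the inviscid limit. Robinson \cite{robinson} showed by compactness that regularity on $[0,T]$ passes from $\RR^3$ to all large periodic boxes.

O\.za\'nski \cite[Theorem~1]{ozanski} obtained a quantitative result for balls. He assumes that $u_0\in C_0^5(B_{R_0})$ and that $\|u(t)\|_{H^5}+\|u(t)\|_{W^{5,\infty}}\le M$ on $[0,T]$, where $M\geq 1$. He proves that, if $a\in[0,3/2)$,
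\begin{equation}\label{old_R}
R\ge R_0+1\qquad\text{and}\qquad R\gtrsim_{a,M,u_0}\ee^{CM^4T/a},
\end{equation}
then the problem in $B_R$ has a unique strong solution $(w,\tilde\pi)$ on $[0,T]$, and
\begin{equation}\label{old_est}
\|\na(u-w)(t)\|_{L^2(B_R)}+t^{-1/p}\|\na(\pi-\tilde\pi)\|_{L^p((0,t);L^2(B_R))}\lec_{a,M,u_0}\ee^{CM^4t}R^{-a}
\end{equation}
for $t\in(0,T]$ and $p\in(1,\infty)$, with a universal constant $C$. Li and Su \cite{li_su} used his construction to obtain higher order estimates under a smallness assumption. For periodic boxes of size $L$, He, Li, Xu and Yao \cite{hlxy} recently proved the rates $L^{-\gamma}$, $\gamma<5/2$, for the velocity. These three papers all rely on spatial decay estimates for the velocity and the pressure in $\RR^3$.

The purpose of this note is to prove O\.za\'nski's theorem without such estimates. The argument gives the following stronger statement.

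\begin{thm}[Main result]\label{thm_main}
There is a universal constant $C>1$ with the following property. Let $R_0>0$, $M\ge1$ and $K:=M^2(1+R_0)^{5/2}$. Let $(u,\pi)$ be a strong solution of \eqref{NSE} in $\RR^3\times[0,T]$ such that $u_0=u(0)$ is supported in $B_{R_0}$ and
\[
\|u(t)\|_{H^5}\le M\qquad\text{for }t\in[0,T].
\]
If
\begin{equation}\label{new_R}
R^{5/2}\ge CK\ee^{CM^4T},
\end{equation}
then \eqref{NSE} has a unique strong solution $(w,\tilde\pi)$ in $B_R\times[0,T]$ with $w|_{\p B_R}=0$ and $w(0)=u_0$. For every $t\in[0,T]$ it satisfies
\begin{equation}\label{new_est}
\|(u-w)(t)\|_{H^2(B_R)}+M^{-1}\|\na(\pi-\tilde\pi)(t)\|_{L^2(B_R)}\le CK\ee^{CM^4t}R^{-5/2}.
\end{equation}
\end{thm}

To recover the theorem of \cite{ozanski}, note that $R^{5/2}\ge R^a$ for $R\ge1$, and that $R_0$ in the definition of $K$ can be chosen in terms of $u_0$ alone. Thus \eqref{old_R}, with the implicit constant $(CK)^{1/a}$, implies \eqref{new_R}. (For $a=0$ the threshold in \eqref{old_R} is infinite.) The estimate \eqref{new_est} then gives \eqref{old_est} for all $a\in[0,5/2]$ and $p\in[1,\infty]$, with a constant independent of $a$, $p$ and $T$.

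We prove Theorem~\ref{thm_main} at once, postponing two estimates, \eqref{z_est} and \eqref{stokes_est}, to Section~\ref{sec_proof}. From now on ``$\lec$'' denotes an inequality up to a universal constant.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Put $\varepsilon:=KR^{-5/2}$. We take $C\ge8^{5/2}$, so that $R\ge8(1+R_0)$.

Fix $\phi\in C_0^\infty(B_{1/2};[0,1])$ with $\phi=1$ on $B_{1/4}$, and let $\phi_R:=\phi(\cdot/R)$. Let $\omega:=\curl u$, and let $\Gamma$ be the Newtonian kernel, so that $-\Delta\Gamma=\delta$. We cut off both factors in the Biot--Savart law $u=\curl(\Gamma*\omega)$, and set
\begin{equation}\label{def_r}
r:=\curl\big((\phi_R\Gamma)*(\phi_R\omega)\big),\qquad z:=u-r,\qquad F:=\p_tz-\Delta z .
\end{equation}
The field $r$ is a curl, so it is divergence free. It is compactly supported in $B_{R/2}+B_{R/2}=B_R$. In Sections~\ref{sec_vorticity} and~\ref{sec_truncation} we show that $z,F\in C([0,T];H^2(\RR^3))$ and
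\begin{equation}\label{z_est}
\|z(t)\|_{H^2(\RR^3)}+\|F(t)\|_{H^2(\RR^3)}\lec\varepsilon\,\ee^{C_0M^2t},
\end{equation}
where $C_0\ge1$ is universal.

Given $\lambda\ge1$, let $X^k$ be the space $C([0,T];H^k(B_R))$ with the norm
\[
\|f\|_{X^k}:=\sup_{t\in[0,T]}\ee^{-\lambda t}\|f(t)\|_{H^k(B_R)}.
\]
Let $f\in X^1$, and let $y_0\in H^2\cap H^1_0(B_R)$ be divergence free. In Section~\ref{sec_stokes} we show that the Stokes problem in $B_R$,
\begin{equation}\label{stokes}
\p_ty-\Delta y+\na q=f,\qquad\div y=0,\qquad y|_{\p B_R}=0,\qquad y(0)=y_0,
\end{equation}
has a solution $y=S(y_0,f)$ that is linear in $(y_0,f)$ and satisfies
\begin{equation}\label{stokes_est}
\|y\|_{X^2}\lec\|y_0\|_{H^2(B_R)}+\lambda^{-1/4}\|f\|_{X^1},\qquad\|\na q\|_{X^0}\lec\|y\|_{X^2}+\|f\|_{X^0}.
\end{equation}

We look for $w$ in the form $u+v$, where $v\in X^2$ is a fixed point of
\[
\Phi(v):=S\big(z(0),F-N(v)\big)-z,\qquad N(v):=((u+v)\cdot\na)(u+v)-(u\cdot\na)u.
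\]
The datum $z(0)=u_0-r(0)$ is admissible, since it is divergence free and compactly supported in $B_R$. Let $\mathcal B:=\{v\in X^2:\|v\|_{X^2}\le\ee^{-\lambda T}\}$. Every $v\in\mathcal B$ satisfies $\|(u+v)(t)\|_{H^2(B_R)}\le M+1\le2M$. Moreover
\[
N(v)-N(v')=((u+v)\cdot\na)(v-v')+((v-v')\cdot\na)(u+v').
\]
Hence the product estimate \eqref{product} below and \eqref{stokes_est} give, for $v,v'\in\mathcal B$,
\begin{equation}\label{lipschitz}
\|N(v)-N(v')\|_{X^1}\lec M\|v-v'\|_{X^2},\qquad\|\Phi(v)-\Phi(v')\|_{X^2}\lec M\lambda^{-1/4}\|v-v'\|_{X^2}.
\end{equation}
We choose $\lambda:=C_1M^4$, with a universal $C_1\ge C_0$ so large that $\Phi$ is $\frac12$-Lipschitz on $\mathcal B$. Then $\|z\|_{X^2}+\|F\|_{X^2}\lec\varepsilon$ by \eqref{z_est}, and so $\|\Phi(0)\|_{X^2}\le C_2\varepsilon$ by \eqref{stokes_est}, with $C_2$ universal. If $C\ge\max(C_1,2C_2)$, then \eqref{new_R} gives $C_2\varepsilon\le\frac12\ee^{-\lambda T}$. Thus $\Phi$ maps $\mathcal B$ into itself and has a fixed point $v$, with
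\[
\|v\|_{X^2}\le2\|\Phi(0)\|_{X^2}\lec\varepsilon.
\]

The field $y:=v+z$ solves \eqref{stokes} with $y_0=z(0)$, $f=F-N(v)$ and some pressure $q$. Subtracting $\p_tz-\Delta z=F$, we find
\[
\p_tv-\Delta v+N(v)+\na q=0,\qquad v(0)=0.
\]
Therefore $w:=u+v$ and $\tilde\pi:=\pi+q$ satisfy the first equation of \eqref{NSE}, and $w(0)=u_0$. Since also $w=r+y$, the field $w\in X^2$ is divergence free and vanishes on $\p B_R$. As $N(0)=0$, \eqref{lipschitz} gives $\|f\|_{X^1}\lec M\varepsilon$, and so $\|\na q\|_{X^0}\lec M\varepsilon$ by \eqref{stokes_est}. This proves \eqref{new_est}, once $C$ is large enough.

Finally, if $w+\zeta$ is another strong solution with the same data, then in $B_R$
\[
\frac12\frac{\dd}{\dd t}\|\zeta\|_{L^2}^2+\|\na\zeta\|_{L^2}^2=\int((\zeta\cdot\na)\zeta)\cdot w\le\|\na\zeta\|_{L^2}^2+\|w\|_{L^\infty}^2\|\zeta\|_{L^2}^2 .
\]
Since $w$ is bounded, Gronwall's inequality gives $\zeta=0$.
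\end{proof}

The plan of localizing $u$ and then perturbing is that of \cite{ozanski}. The simplification comes mainly from the choice \eqref{def_r}. The error $z$ is the sum of a mollification of $u$ at scale $R$ and a term that involves only the vorticity outside $B_{R/4}$, see \eqref{z_formula}. The first term is controlled by the kinetic energy, as the low frequencies are in Schonbek's Fourier splitting method \cite{schonbek}. The second is controlled by a weighted energy estimate for the vorticity equation, which contains no pressure. Estimates of the latter kind are well known, and one is used in \cite{ozanski}, following Kukavica and Torres \cite{kt}.

We never convert decay of $\omega$ into decay of $u$ or $\pi$. This removes the weighted Fourier multiplier lemma, the Caffarelli--Kohn--Nirenberg inequality and the weighted pressure bounds used in \cite{ozanski}. Since $r$ is a curl, no Bogovski\u{\i} correction is needed either. The closest earlier construction known to us is the truncation $\curl(\phi_R(\Gamma*\omega))$ of \cite{kln}, whose error depends on the decay of $u$ and of its stream function. The vorticity is also cut off in \cite{hlxy}, where there is no boundary condition to meet.

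The second simplification is to work in $C([0,T];H^2)$, where the pressure can be read off from the equation at each time. One fixed point argument of Fujita--Kato type \cite{fk} then replaces the Galerkin scheme, the compactness argument and the maximal regularity estimate of \cite{ozanski}. A fixed point argument based on the Stokes semigroup is also used in \cite{li_su}.

\section{Proof of the main result}\label{sec_proof}
It remains to prove \eqref{z_est} and \eqref{stokes_est}. Throughout, $R\ge8(1+R_0)$.

\subsection{Preliminaries}\label{sec_prelims}
We write $\|\cdot\|_p$ for the $L^p$ norm and $(\cdot,\cdot)$ for the $L^2$ inner product. On $\RR^3$ or $B_R$, let $H$ and $V$ be the closures of the divergence-free test fields in $L^2$ and in $H^1$. Then $V=\{v\in H^1_0:\div v=0\}$. Let $\PP$ be the orthogonal projection of $L^2$ onto $H$. As in \cite{ozanski}, a \emph{strong solution} is a field in $L^\infty((0,T);V)\cap L^2((0,T);H^2)$ that satisfies the equations and the initial condition weakly, against divergence-free test fields. Its time derivative then lies in $L^2((0,T);H)$, and its pressure is determined up to a function of time.

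On $\RR^3$ the projection $\PP$ is a Fourier multiplier of norm one on each $H^k$, and
\begin{equation}\label{heat_form}
\p_tu-\Delta u=-\PP\div(u\otimes u),\qquad\p_t\omega-\Delta\omega=\curl(u\times\omega).
\end{equation}
The assumption $\|u(t)\|_{H^5}\le M$ gives $\|u(t)\|_{W^{3,\infty}}\lec M$. It also gives $\p_tu\in L^\infty((0,T);H^3)$, and so $u\in C([0,T];H^4)$ by interpolation.

On $B_R$ we use the following classical facts, see \cite[Chapter~I, \S\S1--2]{temam} and \cite[Chapters~1--4]{cf}. For $f\in L^2$, the field $f-\PP f$ is the gradient of an $H^1$ function. The Stokes operator $A:=-\PP\Delta$, with domain $D(A):=V\cap H^2$, is positive and self-adjoint in $H$ and has compact inverse. For $f\in H^1$ and $\psi\in D(A)$,
\begin{equation}\label{elliptic}
\|\PP f\|_{H^1}\lec\|f\|_{H^1},\qquad\|\na\psi\|_2^2=(A\psi,\psi),\qquad\|\psi\|_{H^2}\lec\|\psi\|_2+\|A\psi\|_2 .
\end{equation}
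The constants do not depend on $R\ge1$, because the estimates on $B_1$ rescale to $\|\na\PP f\|_2\lec\|\na f\|_2+R^{-1}\|f\|_2$ and $\|\na^2\psi\|_2\lec\|A\psi\|_2$.

The balls $B_R$, $R\ge1$, satisfy the cone condition with one fixed cone. Hence the embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$ hold with uniform constants \cite[Theorem~4.12]{af}, and H\"older's inequality gives
\begin{equation}\label{product}
\|(f\cdot\na)g\|_{H^1}\lec\|f\|_\infty\|g\|_{H^2}+\|\na f\|_4\|\na g\|_4\lec\|f\|_{H^2}\|g\|_{H^2}.
\end{equation}
Finally, the divergence theorem applied to $|f|^2x/R$ gives
\begin{equation}\label{trace}
\|f\|_{L^2(\p B_R)}^2\lec\|f\|_2\|f\|_{H^1}.
\end{equation}

\subsection{Spatial decay of the vorticity}\label{sec_vorticity}
In this section and the next, norms and integrals are over $\RR^3$ unless indicated otherwise.

\begin{lem}\label{lem_vorticity}
There is a universal $C_0\ge1$ such that, for $t\in[0,T]$,
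\[
\|\omega(t)\|_{H^3(\{|x|>R/4\})}\lec M\ee^{-R/16}\ee^{C_0M^2t}.
\]
\end{lem}
\begin{proof}
Let $\rho(x):=\exp(\min(|x|,R/4))$. This weight is bounded and Lipschitz, and $|\na\rho|\le\rho$. For $|\alpha|\le3$ put $\omega_\alpha:=\p^\alpha\omega$, and let $W:=(\sum_{|\alpha|\le3}|\omega_\alpha|^2)^{1/2}$. By the Leibniz rule, $|\p^\alpha(u\times\omega)|\lec MW$.

We apply $\p^\alpha$ to the vorticity equation in \eqref{heat_form} and test with $\rho\omega_\alpha$. This is legitimate because $\omega_\alpha\in L^\infty((0,T);H^1)$ and $\p_t\omega_\alpha\in L^\infty((0,T);H^{-1})$. We obtain
\[
\begin{split}
\frac12\frac{\dd}{\dd t}\int\rho|\omega_\alpha|^2+\int\rho|\na\omega_\alpha|^2
&=-\int((\na\rho\cdot\na)\omega_\alpha)\cdot\omega_\alpha+\int\p^\alpha(u\times\omega)\cdot\curl(\rho\omega_\alpha)\\
&\lec M\int\rho\,W\,(W+|\na\omega_\alpha|).
\end{split}
\]
Absorbing $\na\omega_\alpha$ by Young's inequality and summing over $\alpha$ gives $\frac{\dd}{\dd t}\int\rho W^2\le2C_0M^2\int\rho W^2$. On the support of $u_0$ we have $\rho\le\ee^{R_0}\le\ee^{R/8}$. Therefore
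\[
\ee^{R/4}\int_{|x|>R/4}W(t)^2\le\ee^{2C_0M^2t}\int\rho\,W(0)^2\lec\ee^{2C_0M^2t}\,\ee^{R/8}M^2.\qedhere
\]
\end{proof}

\subsection{The truncated Biot--Savart law}\label{sec_truncation}
Here we prove \eqref{z_est}. Let
\[
\Gamma_R:=\phi_R\Gamma,\qquad\eta_R:=-\Delta\big((1-\phi_R)\Gamma\big).
\]
Then $-\Delta\Gamma_R=\delta-\eta_R$; that is, $\Gamma_R$ is the usual parametrix of the Laplacian. Since $\Gamma$ is homogeneous of degree $-1$ and harmonic away from the origin, we have $\Gamma_R=R^{-1}\Gamma_1(\cdot/R)$ and $\eta_R=R^{-3}\eta_1(\cdot/R)$, with $\Gamma_1\in W^{1,1}$ and $\eta_1\in C_0^\infty(B_{1/2})$. Hence
\begin{equation}\label{kernels}
\|\na\Gamma_R\|_1\lec R,\qquad\|\na\eta_R\|_{H^2}\lec R^{-5/2}.
\end{equation}
From $\curl\omega=-\Delta u$ we get $\curl(\Gamma_R*\omega)=u-\eta_R*u$. Comparing with \eqref{def_r}, we arrive at
\begin{equation}\label{z_formula}
z=\eta_R*u+\curl\big(\Gamma_R*((1-\phi_R)\omega)\big).
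\end{equation}

We apply $\p_t-\Delta$ to \eqref{z_formula}. By \eqref{heat_form},
\[
F=-\PP\div\big(\eta_R*(u\otimes u)\big)+\curl(\Gamma_R*h),
\]
where
\[
h:=(1-\phi_R)\curl(u\times\omega)+2(\na\phi_R\cdot\na)\omega+(\Delta\phi_R)\,\omega.
\]
Since $u\in C([0,T];H^4)$ and $H^3$ is an algebra, these formulas show that $z,F\in C([0,T];H^2)$. The field $h$ vanishes in $B_{R/4}$, and $\|h\|_{H^2}\lec M\|\omega\|_{H^3(\{|x|>R/4\})}$. Thus Young's convolution inequality, \eqref{kernels} and Lemma~\ref{lem_vorticity} give
\[
\begin{split}
\|F(t)\|_{H^2}&\lec\|\na\eta_R\|_{H^2}\|u(t)\|_2^2+\|\na\Gamma_R\|_1\|h(t)\|_{H^2}\\
&\lec M^2R^{-5/2}+M^2R\,\ee^{-R/16}\ee^{C_0M^2t}\lec\varepsilon\,\ee^{C_0M^2t}.
\end{split}
\]

At $t=0$ the second term in \eqref{z_formula} vanishes, because $\phi_R=1$ on $B_{R_0}$. The $i$-th component of $u_0$ equals $\div(x_iu_0)$, and so
\[
\|z(0)\|_{H^2}=\|\eta_R*u_0\|_{H^2}\lec\|\na\eta_R\|_{H^2}\,\big\||x|u_0\big\|_1\lec R^{-5/2}R_0^{5/2}M\le\varepsilon.
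\]
Finally, $z$ solves the heat equation in $\RR^3$ with forcing $F$, and the heat semigroup is a contraction on $H^2$. Hence
\[
\|z(t)\|_{H^2}\le\|z(0)\|_{H^2}+\int_0^t\|F(s)\|_{H^2}\,\dd s\lec\varepsilon\,\ee^{C_0M^2t},
\]
which completes the proof of \eqref{z_est}.

\subsection{The Stokes equations on $B_R$ with forcing in $H^1$}\label{sec_stokes}
Here we solve \eqref{stokes} and prove \eqref{stokes_est}. All norms are over $B_R$. The next lemma reflects the known fact that the no-slip condition does not enter the domain of $A^\theta$ for $\theta<1/4$, see \cite{fm,hr}. It has a direct proof.

\begin{lem}\label{lem_smoothing}
For $f\in H^1(B_R)$ and $t>0$,
\[
\|\ee^{-tA}\PP f\|_{H^2}\lec(1+t^{-3/4})\|f\|_{H^1}.
\]
\end{lem}
\begin{proof}
By \eqref{elliptic} we may assume that $f=\PP f$, and it suffices to bound $\|A\ee^{-tA}f\|_2$. Let $\varphi\in H$ with $\|\varphi\|_2=1$, and put $\psi:=\ee^{-tA}\varphi$. The spectral theorem gives $\|\psi\|_2\le1$ and $\|A\psi\|_2\le t^{-1}$. Hence, by \eqref{elliptic}, both $\|\psi\|_{H^1}^2$ and $\|\psi\|_{H^2}$ are $\lec1+t^{-1}$. We integrate by parts and apply \eqref{trace} to $f$ and to $\na\psi$:
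\[
\begin{split}
(A\ee^{-tA}f,\varphi)=-(f,\Delta\psi)&=\int_{B_R}\na f:\na\psi-\int_{\p B_R}f\cdot\p_n\psi\\
&\lec\|f\|_{H^1}\|\psi\|_{H^1}^{1/2}\|\psi\|_{H^2}^{1/2}\lec(1+t^{-1})^{3/4}\|f\|_{H^1}.
\end{split}
\]
Taking the supremum over $\varphi$ proves the lemma.
\end{proof}

For $y_0\in D(A)$ and $f\in X^1$ we now define $y=S(y_0,f)$ by
\[
y(t):=\ee^{-tA}y_0+\int_0^t\ee^{-sA}\PP f(t-s)\,\dd s.
\]
By \eqref{elliptic}, $\|\ee^{-tA}y_0\|_{H^2}\lec\|y_0\|_2+\|Ay_0\|_2\lec\|y_0\|_{H^2}$. Lemma~\ref{lem_smoothing} and dominated convergence show that $y\in C([0,T];D(A))$, and that
\[
\|y\|_{X^2}\lec\|y_0\|_{H^2}+\|f\|_{X^1}\int_0^\infty(1+s^{-3/4})\ee^{-\lambda s}\,\dd s\lec\|y_0\|_{H^2}+\lambda^{-1/4}\|f\|_{X^1}.
\]
This is the first estimate in \eqref{stokes_est}.

Pairing $y$ with the eigenfunctions of $A$, we see that $y(t)=y_0+\int_0^t(\PP f-Ay)\,\dd s$. Thus $y\in C^1([0,T];H)$ and $\p_ty=\PP(\Delta y+f)$. Define $q$, with mean zero, by
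\[
\na q:=(I-\PP)(\Delta y+f).
\]
Then $(y,q)$ solves \eqref{stokes}, and $\|\na q(t)\|_2\le\|\Delta y(t)\|_2+\|f(t)\|_2$ for every $t\in[0,T]$. This gives the second estimate in \eqref{stokes_est}, and the proof of Theorem~\ref{thm_main} is complete.

\end{document}
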